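\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\alc}{\widetilde{\alpha}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\vol}{\operatorname{vol}}

\title{Short proofs of the Cheeger and growth estimates for locally
  tessellating planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
  We give short proofs of the estimates of Keller and Peyerimhoff for
  the Cheeger constants and the exponential growth of locally
  tessellating planar graphs. The argument for the growth also proves
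  the Bishop type comparison which they conjectured.
\end{abstract}

\section{Introduction}

Let $\G=(\V,\E,\F)$ be a locally tessellating planar graph, that is, a
decomposition of the plane into polygons which may have infinitely many
sides (see Subsection \ref{notions}). We write $|v|$ and $|f|$ for the
degrees of a vertex and of a face, and we put $1/\infty=0$. The
\emph{curvature} of a vertex $v$ is
$$ \ka(v)=1-\frac{|v|}{2}+\sum_{f\ni v}\frac1{|f|}. $$
For a finite set $W\subseteq\V$, let $\ka(W)$ be the sum of the
curvatures and $\vol(W)$ the sum of the degrees of its vertices, and let
$\dd_E W$ be the set of edges with exactly one end in $W$. We are
concerned with the influence of curvature on the following global
quantities.

\begin{Definition}
  The \emph{Cheeger constants} and the \emph{exponential growth} of $\G$
  are
  $$ \al(\G)=\inf_W\frac{|\dd_E W|}{|W|},\quad
     \alc(\G)=\inf_W\frac{|\dd_E W|}{\vol(W)},\quad
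     \mu(\G)=\limsup_{n\to\infty}\frac{\log\vol(B_n)}{n}. $$
  Here $W$ ranges over the finite non-empty sets of vertices, and $B_n$
  is the ball of radius $n$ about a fixed vertex.
\end{Definition}

The two main theorems of Keller and Peyerimhoff \cite{KP1} bound $\al$
and $\alc$ from below and $\mu$ from above. In this note we
\begin{itemize}
\item derive the Cheeger estimates (Theorem \ref{t:cheeg}) from a
  weighted handshake formula,
\item derive the growth estimates (Theorem \ref{t:growth}) from the fact
  that a connected graph on $N$ vertices has at least $N-1$ edges,
\item prove, by the same method, the comparison conjectured in
  \cite[Subsection 2.3]{KP1} (Theorem \ref{t:bishop}).
\end{itemize}

We first compare with earlier work on the Cheeger constants. That
negative curvature makes them positive goes back to \cite{Do,Woe,Hi},
and sharp bounds under separate assumptions on vertex and face degrees
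are due to Oh \cite{Oh}. The proof in \cite{KP1} passes to connected
sets, fills their holes, establishes a Gau{\ss}--Bonnet formula with a
term for each boundary face, and estimates these terms by mapping edges
to corners. It is refined in \cite{KP2}. We keep Euler's formula and the
idea of filling holes. The other three steps become unnecessary once the
curvature is written as a sum over edges. The weight which does this is
the face part of the edge characteristic of Woess \cite{Woe}; see
\cite{Ni} for a version of the latter on metric graphs.

For the growth our route is different. In \cite{KP1}, part (a) of
Theorem \ref{t:growth} is proved by cutting the plane open along
infinitely many rays. Part (b) is deduced there from an exact formula
for the sizes of spheres, which comes from the analysis of distance
balls by Baues and Peyerimhoff \cite[Section 6]{BP}. The recursions in
\cite{KP2} rest on the same analysis and require all faces to have the
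same degree (see also the survey \cite{Ke}). We need no description of
the balls, but only that certain annuli are connected. The parity
argument by which we show this is that of Tim\'ar \cite{Ti}, who
simplified work of Babson and Benjamini \cite{BB}. Connectedness of
thickened spheres is also known for one-ended finitely presented groups,
see \cite{Go}. What we add is a choice of annuli for which counting the
edges of a spanning tree gives the sharp growth rate. We know of no
earlier proof of Theorem \ref{t:bishop} for faces of varying degree.

\section{Basic notions and main results}

\subsection{Locally tessellating planar graphs}
\label{notions}

The full definition is given in \cite[Subsection 2.1]{KP1}. We use only
the following properties.
\begin{itemize}
\item[i.)] $\G$ is a connected graph in $\mathbb R^2$ without loops and
  multiple edges, and each bounded set meets finitely many edges.
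\item[ii.)] Each edge lies on exactly two faces.
\item[iii.)] The boundary $\dd f$ of a face $f$ is a cycle of length
  $|f|$ or, if $|f|=\infty$, a two-sided infinite path.
\end{itemize}
Fix a vertex $v_0$. Let $d(v)$ be the distance of $v$ from $v_0$, and
put $S_n=\{v\in\V\mid d(v)=n\}$ and $s_n=|S_n|$. The graph is
\emph{without cut locus} if, for each choice of $v_0$, every vertex $v$
has a neighbor $w$ with $d(w)=d(v)+1$. Then every vertex lies on an
infinite geodesic ray starting at $v_0$. If $\G$ is infinite with degrees
at most $p$, then $1\le s_n\le\vol(B_n)\le p(s_0+\dots+s_n)$, and so
\begin{equation}\label{e:mu}
  e^{\mu(\G)}=\limsup_{n\to\infty}s_n^{1/n}.
\end{equation}

\subsection{Regular tessellations}

For $p,q\ge3$ with $1/p+1/q\le1/2$, let $\G_{p,q}$ be the tessellation
with all vertex degrees $p$ and all face degrees $q$. The $p$-regular
tree is $\T_p=\G_{p,\infty}$. For finite $q$ put
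$k=\lfloor\frac{q-1}2\rfloor$ and $l=\lceil\frac{q-1}2\rceil$, and let
$x_{p,q}$ be the largest real zero of
\begin{equation}\label{e:g}
  g(z)=(1+z^k)(1+z^l)-(p-2)(z+z^2+\dots+z^{q-2}).
\end{equation}
Since $g$ is monic and $g(1)=4-(p-2)(q-2)\le0$, we have $x_{p,q}\ge1$.
For $q=3,4,6$, the polynomial $g$ is the product of $z^2-2\tau z+1$ with
$1$, $1+z$ and $(1+z)(1+z^2)$, respectively, so that
\begin{equation}\label{e:tau}
  x_{p,q}=\tau+\sqrt{\tau^2-1},\qquad\text{where }\
  \tau=\frac p2-\frac2{q-2}\ge1.
\end{equation}
The growth of the regular tessellations is classical:
\begin{equation}\label{e:model}
  \mu(\G_{p,q})=\log x_{p,q}.
\end{equation}
In the three Euclidean cases both sides vanish. For the hyperbolic cases
see Floyd and Plotnick \cite{FP} or \cite[Section 1]{BC}. The
denominator of the growth series given there is $g$ for odd $q$ and
$g/(1+z^k)$ for even $q$. Our estimates are proved without
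\eqref{e:model}, which serves only to identify the resulting bound with
$\mu(\G_{p,q})$.

\subsection{Cheeger constant and exponential growth estimates}

The first two statements are Theorems 1 and 2 of \cite{KP1}. For
$q=\infty$, we read $\frac{2q}{q-2}$ as $2$.

\begin{Thm}\label{t:cheeg}
  Suppose that all faces of the locally tessellating planar graph $\G$
  have degree at most $q$, where $3\le q\le\infty$.
  \begin{itemize}
  \item[(a)] If $\ka(v)\le-a<0$ for every vertex $v$, then
    $\al(\G)\ge\frac{2q}{q-2}\,a$.
  \item[(b)] If $\ka(v)/|v|\le-c<0$ for every vertex $v$, then
    $\alc(\G)\ge\frac{2q}{q-2}\,c$.
  \end{itemize}
  Regular trees attain both bounds.
\end{Thm}

\begin{Thm}\label{t:growth}
  Suppose that the locally tessellating planar graph $\G$ is without cut
  locus and that its vertices have degree at most $p$, where $p\ge3$.
  \begin{itemize}
  \item[(a)] We have $\mu(\G)\le\mu(\T_p)=\log(p-1)$.
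  \item[(b)] If all faces have the same degree $q\in\{3,4,6\}$, then,
    with $\tau$ as in \eqref{e:tau},
    $$ \mu(\G)\le\mu(\G_{p,q})=\log\bigl(\tau+\sqrt{\tau^2-1}\bigr). $$
  \end{itemize}
\end{Thm}

\begin{Remark}
  As in \cite{KP1}, it is understood in (b) that $1/p+1/q\le1/2$, i.e.,
  $\tau\ge1$, since the right hand side is undefined otherwise. Our proof
  of the explicit bound works for real $p$, and so it covers the
  curvature form of (b) as well. Namely, for $b\ge0$ the condition
  $\ka\ge-b$ means $|v|\le p:=\frac{2q}{q-2}(1+b)$, and then
  $\tau=1+\frac q{q-2}b$.
\end{Remark}

The third statement is the conjecture of \cite{KP1}. It is not needed
for the first two.

\begin{Thm}\label{t:bishop}
  Let $3\le p<\infty$ and $3\le q\le\infty$ satisfy $1/p+1/q\le1/2$. If
  the locally tessellating planar graph $\G$ is without cut locus and has
  vertex degrees at most $p$ and face degrees at most $q$, then
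  $\mu(\G)\le\mu(\G_{p,q})$.
\end{Thm}

\section{Proof of Theorem 1}

To an edge $e$ between the faces $f$ and $f'$ we assign the weight
$$ \om(e)=1-\frac1{|f|}-\frac1{|f'|}\le1-\frac2q. $$
The total weight of a finite set $A$ of edges is denoted by $\om(A)$.
Each face at a vertex $v$ contains exactly two of the edges at $v$, and
therefore
\begin{equation}\label{e:vertex}
  \sum_{e\ni v}\om(e)=2-2\ka(v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:cheeg}]
  Let $W\subseteq\V$ be finite and non-empty. Among the finite sets
  $U\supseteq W$, choose one with $|\dd_E U|$ minimal, and let
  $\G_U=(U,\E_U)$ be the induced subgraph. No vertex of $\G$ lies inside
  a bounded face of $\G_U$, for adding all vertices inside that face to
  $U$ would remove a boundary edge and create none. As $\G_U$ is induced,
  its bounded faces are therefore faces of $\G$. By Euler's formula there
  are at least $|\E_U|-|U|+1$ of them. Each such face $f$ subtracts
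  $1/|f|$ from the weights of $|f|$ edges of $\E_U$. Hence
  \begin{equation}\label{e:euler}
    \om(\E_U)\le|\E_U|-(|\E_U|-|U|+1)=|U|-1.
  \end{equation}
  Summing \eqref{e:vertex} over $U$, we obtain
  \begin{equation}\label{e:hand}
    2|U|-2\ka(U)=2\om(\E_U)+\om(\dd_E U)
    \le2|U|+\Bigl(1-\frac2q\Bigr)|\dd_E U|.
  \end{equation}
  Since $\ka$ is negative, it follows that
  $$ |\dd_E W|\ge|\dd_E U|\ge-\frac{2q}{q-2}\,\ka(U)
     \ge-\frac{2q}{q-2}\,\ka(W). $$
  This proves both estimates, because $-\ka(W)\ge a|W|$ in case (a) and
  $-\ka(W)\ge c\vol(W)$ in case (b).

  For $\T_p$ we have $q=\infty$ and $\ka=1-p/2$, so the bounds are $p-2$
  and $(p-2)/p$. They are sharp, since a subtree with $N$ vertices has
  volume $pN$ and $(p-2)N+2$ boundary edges.
\end{proof}

\begin{Remark}
  If $q<\infty$ and all vertex degrees are at most $p<\infty$, then
  \cite[Theorem 1]{KP2} improves the factor $\frac{2q}{q-2}$ to
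  $\frac{2q(p-2)}{(p-2)(q-2)-2}$. To recover this, note first that
  negative curvature forces $(p-2)(q-2)>4$. Let $\G_U$ have $r$
  components, and let the boundary of its unbounded face have $m$ edges.
  This boundary has at most $r$ components, hence at most $m+r$ vertices,
  and every edge of $\dd_E U$ starts at one of them. Thus
  $$ |\dd_E U|\le p(m+r)-2m\le(p-2)(m+qr). $$
  Each of the $m$ edges lies on a face of $\G$ which was not counted in
  \eqref{e:euler}, and $\G_U$ has exactly $|\E_U|-|U|+r$ bounded faces.
  Therefore
  $$ \om(\E_U)\le|U|-r-\frac mq\le|U|-\frac{|\dd_E U|}{q(p-2)}. $$
  Inserting this into \eqref{e:hand} gives the improved factor.
\end{Remark}

\section{Proof of Theorem 2}

Part (a) needs neither planarity nor the assumption on the cut locus.

\begin{proof}[Proof of Theorem \ref{t:growth} (a)]
  For $n\ge1$, each vertex of $S_n$ has a neighbor in $S_{n-1}$, and so
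  at most $p-1$ neighbors in $S_{n+1}$. Hence $s_n\le p(p-1)^{n-1}$, with
  equality in $\T_p$. Now sum over the spheres of a ball.
\end{proof}

For part (b), define the \emph{height} of an edge $e=vw$ by
$h(e)=d(v)+d(w)$, and let $m_j$ be the number of edges of height $j$.
Counting the edges at the vertices of $S_n$ gives
\begin{equation}\label{e:vol}
  m_{2n-1}+2m_{2n}+m_{2n+1}=\vol(S_n)\le p\,s_n\qquad(n\ge1).
\end{equation}
Given $3\le q<\infty$ and an integer $i\ge0$, the \emph{annulus} $H_i$
consists of
$$ \text{the vertices with } i\le2d(v)\le i+q-1
   \quad\text{and the edges with } i<h(e)<i+q-1. $$
It is a finite subgraph of $\G$, since $|h(e)-2d(v)|\le1$ whenever $v$
is an end of $e$.

\begin{Prop}\label{p:annulus}
  If $\G$ is without cut locus and all faces have degree at most
  $q<\infty$, then every annulus $H_i$ is connected. In particular,
  \begin{equation}\label{e:tree}
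    m_{i+1}+\dots+m_{i+q-2}\ \ge\
    \Bigl(\sum_{n:\ i\le2n\le i+q-1}s_n\Bigr)-1.
  \end{equation}
\end{Prop}

In the proof, sets of edges are added modulo $2$. We use the standard
fact that a set $Z\subseteq\E$, finite or not, which has even degree at
every vertex is the sum of the boundaries of a set of faces. (A cycle of
the dual graph encloses a finite set $X$ of vertices and crosses exactly
the edges of $\dd_E X$. Adding up the degrees of $Z$ over $X$ shows that
$|Z\cap\dd_E X|$ is even. So the faces can be colored black and white in
such a way that the color changes exactly across $Z$. Take the black
faces.)

\begin{proof}
  Call an edge \emph{low} if $h(e)\le i$ and \emph{high} if
  $h(e)\ge i+q-1$. Deleting two edges from the boundary of a face leaves
  two paths, of total length at most $q-2$, which pair the ends of one
  edge with the ends of the other. So the two heights differ by at most
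  $q-2$, and no face has both a low and a high edge.

  Let $v\ne w$ be vertices of $H_i$, and choose geodesic rays from $v_0$
  through $v$ and through $w$. Let $P$ be the sum of their initial
  segments, up to $v$ and $w$, and let $Q$ be the sum of the two remaining
  tails. Then $P$ has no high edge, $Q$ has no low edge, and each of them
  has odd degree exactly at $v$ and $w$. Thus $P+Q$ is a sum of face
  boundaries. Write it as $Z_1+Z_2$, where $Z_1$ collects the faces with
  a low edge and $Z_2$ the others. Then
  $$ P+Z_1=Q+Z_2. $$
  The left side has no high edge and the right side has no low edge, so
  this is a set of edges of $H_i$. It is finite and has odd degree exactly
  at $v$ and $w$. Hence it contains a path from $v$ to $w$.

  Inequality \eqref{e:tree} says that $H_i$ has at least as many edges
  as a spanning tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth} (b)]
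  Let $n\ge1$. We bound the left side of \eqref{e:vol} by means of
  \eqref{e:tree}.
  \begin{itemize}
  \item For $q=3$, the values $i=2n-2,\,2n-1,\,2n$ give
    $$ m_{2n-1}\ge s_{n-1}+s_n-1,\quad m_{2n}\ge s_n-1,\quad
       m_{2n+1}\ge s_n+s_{n+1}-1. $$
  \item For $q=4$, the values $i=2n-2,\,2n-1$ give
    $$ m_{2n-1}+m_{2n}\ge s_{n-1}+s_n-1,\quad
       m_{2n}+m_{2n+1}\ge s_n+s_{n+1}-1. $$
  \item For $q=6$, each cycle is the sum of the hexagons it encloses. So
    $\G$ is bipartite, no edge has even height, and $i=2n-2$ gives
    $$ m_{2n-1}+m_{2n+1}\ge s_{n-1}+s_n+s_{n+1}-1. $$
  \end{itemize}
  In all three cases $p\,s_n\ge s_{n-1}+\frac4{q-2}s_n+s_{n+1}-4$, that
  is,
  $$ s_{n+1}-2\tau s_n+s_{n-1}\le4. $$
  Put $\lambda=\tau+\sqrt{\tau^2-1}\ge1$ and $u_n=s_n-s_{n-1}/\lambda$.
  Since $\lambda+1/\lambda=2\tau$, the last inequality reads
  $u_{n+1}\le\lambda u_n+4$. Hence $u_n\le Cn\lambda^n$ for some $C>0$.
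  Now $s_n\le s_{n-1}+u_n$ yields $s_n\le1+Cn^2\lambda^n$, and
  $\mu(\G)\le\log\lambda$ by \eqref{e:mu}. By \eqref{e:tau} and
  \eqref{e:model}, this bound equals $\mu(\G_{p,q})$.
\end{proof}

\section{Proof of Theorem 3}

The case $q=\infty$ is Theorem \ref{t:growth} (a), so let $q$ be finite.
Write the polynomial \eqref{e:g} as $g(z)=\sum_{j=0}^{q-1}\gamma_jz^j$.

\begin{Prop}\label{p:rec}
  Under the assumptions of Theorem \ref{t:bishop}, we have for all
  $n\ge0$
  \begin{equation}\label{e:rec}
    \sum_{j=0}^{q-1}\gamma_j\,s_{n+j}\le4.
  \end{equation}
\end{Prop}

\begin{proof}
  Abbreviate $\sigma[i,j]=s_{n+i}+\dots+s_{n+j}$. Adding \eqref{e:vol}
  for the spheres $S_{n+1},\dots,S_{n+q-2}$ gives
  $$ p\,\sigma[1,q-2]\ \ge\ \sum_{j=2n+1}^{2n+2q-4}m_j
     +\sum_{j=2n+2}^{2n+2q-3}m_j. $$
  The first sum counts the edges of $H_{2n}$ and $H_{2n+q-2}$, which have
  $\sigma[0,k]$ and $\sigma[k,q-2]$ vertices. The second counts the edges
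  of $H_{2n+1}$ and $H_{2n+q-1}$, which have $\sigma[1,l]$ and
  $\sigma[l,q-1]$ vertices. Proposition \ref{p:annulus} therefore yields
  $$ p\,\sigma[1,q-2]\ \ge\
     2\sigma[1,q-2]+s_n+s_{n+k}+s_{n+l}+s_{n+q-1}-4. $$
  Since $k+l=q-1$, this is \eqref{e:rec}.
\end{proof}

It remains to read off the growth rate. To do so, we test \eqref{e:rec}
against weights whose rate of decay is close to the critical one, in the
spirit of Patterson \cite{Pa}.

\begin{proof}[Proof of Theorem \ref{t:bishop}]
  By \eqref{e:model} it suffices to show that $\rho=e^{\mu(\G)}$, which is
  finite by Theorem \ref{t:growth} (a), is at most $x_{p,q}$. Suppose
  not. Then $\rho>1$ and $g(\rho)>0$. By continuity there are
  $\varepsilon>0$ and $1<x<\rho<y$ such that
  $$ \sum_{j=0}^{q-1}\gamma_jt_j\ge\varepsilon
     \qquad\text{whenever } x^j\le t_j\le y^j\text{ for all }j. $$
  For $M\ge1$ put $w_n=\min\{x^{-n},My^{-n}\}$. Then $\sum_n w_ns_n$
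  converges by \eqref{e:mu}, and $x^j\le w_{n-j}/w_n\le y^j$ for
  $0\le j\le n$. Multiply \eqref{e:rec} by $w_n$ and sum over $n\ge0$.
  On the left, the coefficient of $s_n$ for $n\ge q-1$ is
  $\sum_j\gamma_jw_{n-j}\ge\varepsilon w_n$. The finitely many other terms
  on the left, and the right side $4\sum_n w_n$, are bounded independently
  of $M$, because $w_n\le x^{-n}$. Hence
  $$ \sum_{n\ge q-1}w_ns_n\le C $$
  with $C$ independent of $M$. Letting $M\to\infty$, we find that
  $\sum_n s_nx^{-n}$ converges. As $x<\rho$, this contradicts
  \eqref{e:mu}.
\end{proof}

\begin{thebibliography}{Woe}

\bibitem[BB]{BB} E. Babson, I. Benjamini, \emph{Cut sets and normed
  cohomology with applications to percolation}, Proc. Amer. Math. Soc.
  127 (1999), 589--597.

\bibitem[BC]{BC} L. Bartholdi, T. G. Ceccherini-Silberstein, \emph{Salem
  numbers and growth series of some hyperbolic graphs}, Geom. Dedicata 90
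  (2002), 107--114; arXiv:math/9910067.

\bibitem[BP]{BP} O. Baues, N. Peyerimhoff, \emph{Curvature and geometry
  of tessellating plane graphs}, Discrete Comput. Geom. 25 (2001),
  141--159.

\bibitem[Do]{Do} J. Dodziuk, \emph{Difference equations, isoperimetric
  inequality and transience of certain random walks}, Trans. Amer. Math.
  Soc. 284 (1984), 787--794.

\bibitem[FP]{FP} W. J. Floyd, S. P. Plotnick, \emph{Growth functions for
  semi-regular tilings of the hyperbolic plane}, Geom. Dedicata 53
  (1994), 1--23.

\bibitem[Go]{Go} A. Gournay, \emph{A remark on the connectedness of
  spheres in Cayley graphs}, arXiv:1401.5249.

\bibitem[Hi]{Hi} Y. Higuchi, \emph{Combinatorial curvature for planar
  graphs}, J. Graph Theory 38 (2001), 220--229.

\bibitem[Ke]{Ke} M. Keller, \emph{Geometric and spectral consequences of
  curvature bounds on tessellations}, arXiv:1612.08676.

\bibitem[KP1]{KP1} M. Keller, N. Peyerimhoff, \emph{Geometric and
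  spectral properties of locally tessellating planar graphs},
  arXiv:0805.1683.

\bibitem[KP2]{KP2} M. Keller, N. Peyerimhoff, \emph{Cheeger constants,
  growth and spectrum of locally tessellating planar graphs}, Math. Z. 268
  (2011), 871--886; arXiv:0903.4793.

\bibitem[Ni]{Ni} N. Nicolussi, \emph{Strong isoperimetric inequality for
  tessellating quantum graphs}, arXiv:1806.10096.

\bibitem[Oh]{Oh} B.-G. Oh, \emph{Sharp isoperimetric inequalities for
  infinite plane graphs with bounded vertex and face degrees},
  arXiv:2009.04394.

\bibitem[Pa]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian
  group}, Acta Math. 136 (1976), 241--273.

\bibitem[Ti]{Ti} \'A. Tim\'ar, \emph{Boundary-connectivity via graph
  theory}, Proc. Amer. Math. Soc. 141 (2013), 475--480; arXiv:0711.1713.

\bibitem[Woe]{Woe} W. Woess, \emph{A note on tilings and strong
  isoperimetric inequality}, Math. Proc. Cambridge Philos. Soc. 124
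  (1998), 385--393.

\end{thebibliography}
\end{document}
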